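# Limit law for the conductance of massless Dirac fermions in graphene through an array of random scatterers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the conductance $G_N$ of massless Dirac fermions crossing $N$ randomly placed $\delta$-function barriers of arbitrary strength. Off resonance we prove that $\sqrt{\gamma N}\,G_N$ converges, in law and in all moments, to a functional $\Gamma_\beta$ of one complex Brownian motion. The parameters $\gamma$ and $\beta$ are found in closed form. The mean of $\Gamma_\beta$ is universal, but its variance is of exact order $(1+\beta^2)^{-1/2}$. Hence the conductance of an infinitely wide array does not self-average, and its distribution violates one-parameter scaling. The Fano factor also stays random. Almost every sample has decay exponent exactly $1/2$, yet has no limiting prefactor. For uniformly random positions, a single scaling function gives the mean conductance uniformly through the resonance, where self-averaging is restored.

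## I. Introduction

Charge carriers in graphene cross a scalar barrier without reflection at normal incidence [1]. A random stack of barriers therefore localizes the oblique modes but leaves a narrow transparent cone, and the conductance decays as a power of the length.

Agrawal, Ghosh and Sharma [2] studied this effect for randomly placed $\delta$-barriers of strength $\lambda$. Their numerical fits give $G\simeq c/L^{\alpha}$, with $\alpha=0.46$–$0.56$ and a sample-dependent $c$. They found a much slower decay near the resonances $\lambda=n\pi$.

The exponent $1/2$ had been obtained by Titov [3] for a white-noise potential, under a self-averaging approximation. The most complete theory we know of is that of San-Jose, Prada and Golubev [4]. They derived the single-channel Dorokhov–Mello–Pereyra–Kumar (DMPK) equation for weak disorder and stated it without proof for strong disorder. From its broad single-mode distribution they obtained the mean conductance and a Fano factor $0.243$, defined as a ratio of averages. Later papers treat angle-dependent localization in superlattices [5,6] and the typical transmission with twist-angle disorder [7]. For the related disordered harmonic chain, the order of magnitude of the mean current is known rigorously [8].

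These analytical results concern one mode at a time. The conductance of a sample is an integral over modes that all see the same barriers, so its distribution requires their joint law. In this paper we find that law, with no assumption of weak disorder, and obtain four results.

1. The rescaled conductance has a limiting distribution with explicit parameters (Theorem 1).
2. This distribution is nondegenerate and depends on a second parameter $\beta$, which no single-mode quantity detects (Theorem 2).
3. The exponent is $1/2$ in almost every sample, but the prefactor does not converge (Theorem 3).
4. One formula for the mean joins the resonant and off-resonant regimes of [2] (Theorem 4).

The single-mode law, and with it the universal number in the mean, is that of [4]. For these, our contribution is a proof at any strength.

Several tools are borrowed. Normal incidence is a critical point of the kind found in random polymer models [9]. Bounding matrix products through a unitary representation goes back to Furstenberg [10]; see also [11]. Joint diffusion limits of transfer matrices in a rotating frame are used in [12,13].

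Section II develops the transfer-matrix framework and proves two lemmas. Section III derives and discusses the results, and Section IV concludes.

## II. Transfer matrices and the transmission

### A. Wave functions and the barrier matrix

Set $\hbar v_F=1$ and fix the Fermi wave number $k>0$. The potential is $\sum_{j=1}^N\lambda_j\delta(x-x_j)$. The strengths are independent and identically distributed (i.i.d.), independent of the positions, and possibly all equal. We assume
$$\varepsilon^2=\langle\sin^2\lambda\rangle>0 .$$
The spacings $d_j=x_{j+1}-x_j$ have mean $l$, and we put $\kappa=kl$. We treat two ensembles.

* **Renewal array.** The $d_j$ are i.i.d. with a density and finite variance. Exponential spacings give the *Poisson array*.
* **Pinned array**, as in [2]. Here $x_1=0$, $x_N=L=(N-1)l$, and the other barriers are independent and uniform in $[0,L]$. This is the Poisson array conditioned on $d_1+\dots+d_{N-1}=L$.

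Write $f(t)=\langle e^{itd}\rangle$. For Poisson and pinned arrays this means $f(t)=(1-ilt)^{-1}$. Whenever the strength law depends on $N$, we require
$$|\sin\lambda|\le K\varepsilon\quad\text{almost surely, with } K \text{ fixed.}\tag{1}$$
This is automatic for a fixed law and for equal strengths. The letters $c,C$ denote positive constants independent of $N$ and of the angle.

At incidence angle $\phi$, the right- and left-moving spinors are $(e^{-i\phi/2},e^{i\phi/2})$ and $(e^{i\phi/2},-e^{-i\phi/2})$. A barrier multiplies the wave function by $e^{-i\lambda\sigma_x}$ [2]. In this basis that matrix is
$$S=\begin{pmatrix}\cos\lambda-i\sec\phi\sin\lambda&\tan\phi\sin\lambda\\ \tan\phi\sin\lambda&\cos\lambda+i\sec\phi\sin\lambda\end{pmatrix}.$$
Only its sign changes under $\lambda\to\lambda+\pi$, so we take $|\lambda|\le\pi/2$. With $R(\alpha)=\mathrm{diag}(e^{i\alpha},e^{-i\alpha})$, put
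$$g_j=R(kd_j\cos\phi)S_j,\qquad M_N=g_N\cdots g_1 .$$
All these matrices lie in $SU(1,1)$: they have the form $\begin{pmatrix}A&B\\ \bar B&\bar A\end{pmatrix}$ with $|A|^2-|B|^2=1$. The transmission of such a matrix is $T=|A|^{-2}$, and the last rotation in $M_N$ does not affect it. In units of the clean conductance $G_0$ of [2],
$$G_N=\int_0^{\pi/2}T_N(\phi)\cos\phi\,d\phi .$$

We shall use the principal series of $SU(1,1)$. For $\nu\ge0$ let
$$q=-\tfrac12+i\nu,\qquad \Lambda=-q(q+1)=\nu^2+\tfrac14 .$$
The group acts on even functions of $\xi\in\mathbb C\setminus\{0\}$, homogeneous of degree $2q$, by $\pi_\nu(g)\Psi(\xi)=\Psi(A\xi+\bar B\bar\xi)$. This action is unitary in $L^2$ of the unit circle. The functions $e_m=|\xi|^{2q}(\xi/\bar\xi)^m$ form an orthonormal basis, and $\pi_\nu(R(\alpha))e_m=e^{2im\alpha}e_m$. Define
$$\Xi_\nu(g)=(e_0,\pi_\nu(g)e_0)=\int_0^{2\pi}|A+\bar Be^{i\vartheta}|^{2q}\frac{d\vartheta}{2\pi}=P_q(1+2|B|^2),\qquad \Xi=\Xi_0 ,$$
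where $P_q$ is the Legendre function. Then
$$|(e_m,\pi_\nu(g)e_{m'})|\le\Xi\le1,\qquad \sqrt T\le\Xi,\qquad 1-\Xi\ge c\min(1,|B|^2).\tag{2}$$
The first bound follows by taking absolute values in the integral. The second is Jensen's inequality, since $\ln|A+\bar Be^{i\vartheta}|$ has mean $\ln|A|$. The third holds because $\Xi=1-|B|^2/4+O(|B|^4)$, $\Xi<1$ for $B\ne0$, and $\Xi\to0$ as $|B|\to\infty$.

Mehler's classical expansion of $1/(1+x)$ in conical functions reads
$$T=\int_0^\infty\varrho(\nu)\,\Xi_\nu\,d\nu,\qquad \varrho(\nu)=\frac{2\pi\nu\tanh\pi\nu}{\cosh\pi\nu}.\tag{3}$$
Applying the Legendre operator $\partial_x\,x(1+x)\partial_x$ in $x=|B|^2$ gives $T^2=\int\varrho\Lambda\,\Xi_\nu\,d\nu$. In particular $\int\varrho=\int\varrho\Lambda=1$.

### B. Multiple scattering at oblique incidence

**Lemma 1.** *In both ensembles, for $N\ge5$ and $0\le\phi<\pi/2$,*
$$\langle T_N(\phi)\rangle\le C(\cos\phi)^{-1/2}\exp(-cN\varepsilon^2\sin^22\phi).$$
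*The constants do not depend on the strength law.*

*Proof.* Fix the strengths and put $U_j=\pi_0(S_j)$. The operator
$$D_t=\big\langle e^{itd}\,\pi_0(R(kd\cos\phi))\big\rangle$$
is a diagonal contraction with entries $f(t+2mk\cos\phi)$. All entries except possibly one, belonging to a basis vector $e$, have modulus at most $r=\sup_{|s|\ge k\cos\phi}|f(s)|$. Since $d$ has a density, $1-|f(s)|^2\ge c\min(1,s^2)$. Thus $1-r^2\ge c\cos^2\phi$, and (2) gives
$$\delta_j:=(1-r^2)\big(1-\Xi(S_j)\big)\ge c\sin^22\phi\,\sin^2\lambda_j .$$

Take a unit vector $\Psi$, put $x=D_t\Psi$, and let $\perp$ denote the component orthogonal to $e$. Adding the losses of norm in the two applications of $D_t$ gives
$$1-\|D_tU_jD_t\Psi\|^2\ge(1-r^2)\big(\|x_\perp\|^2+\|(U_jx)_\perp\|^2\big)\ge\delta_j\|x\|^2 .$$
The last step holds because the sum of the projectors onto $e$ and $U_j^*e$ has norm $1+|(e,U_je)|\le1+\Xi(S_j)$. As $\|x\|\ge\|D_tU_jD_t\Psi\|$, we obtain
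$$\|D_tU_jD_t\|\le(1+\delta_j)^{-1/2}\le1-\delta_j/4 .\tag{4}$$

For a renewal array, the spacing average of $\Xi(M_N)$ is $(e_0,D_0U_N\cdots D_0U_1e_0)$. This contains $\lfloor N/2\rfloor$ disjoint blocks of the form (4). Averaging over the strengths yields $\langle\sqrt{T_N}\rangle\le\exp(-cN\varepsilon^2\sin^22\phi)$.

For the pinned array, let $\varpi_n$ be the density of a sum of $n$ exponential spacings. By Fourier inversion, the spacing average of $\Xi(M_N)$ is
$$\frac1{2\pi\varpi_{N-1}(L)}\int_{\mathbb R} e^{-itL}\,(e_0,U_ND_tU_{N-1}\cdots D_tU_1e_0)\,dt .$$
Here $\varpi_{N-1}(L)\ge cN^{-1/2}$. Reduce $t$ modulo $2k\cos\phi$ to $t'$ with $|t'|\le k\cos\phi$. Then $\|D_t\|=|f(t')|$. The geometric mean of (4) and $\|D_t\|^2$ bounds each block by $|f(t')|(1-\delta_j/8)$.

Between the two outermost factors $D_t$ there are $n=\lfloor(N-3)/2\rfloor$ disjoint blocks. The outermost factors act on unit vectors that do not depend on $t$. For any such vector $x$, periodicity of $t'$ gives
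$$\int_{\mathbb R}\|D_tx\|^2|f(t')|^n\,dt=\int_{|t'|\le k\cos\phi}\sum_m|f(t'+2mk\cos\phi)|^2\,|f(t')|^n\,dt'\le\frac{C}{\sqrt N\cos\phi}.$$
By Cauchy–Schwarz, and after averaging over the strengths,
$$\langle\sqrt{T_N}\rangle\le C\sec\phi\,\exp(-cN\varepsilon^2\sin^22\phi).$$
In both ensembles the lemma follows from $\langle T\rangle\le\langle\sqrt T\rangle^{1/2}$. ∎

Let $\|\cdot\|_n$ be the $L^n$ norm over the disorder, and put $y=N\varepsilon^2$. Since $\|T\|_n\le\langle T\rangle^{1/n}$, Minkowski's inequality and a split at $\phi=\pi/4$ give
$$\sqrt y\,\Big\|\int_{U/\sqrt y}^{\pi/2}T_N\cos\phi\,d\phi\Big\|_n\le C\int_U^\infty e^{-cu^2/n}du+C_n\,y^{-1/4}.\tag{5}$$

### C. Reduction of a single scattering step

Put $X(z)=\begin{pmatrix}0&z\\ \bar z&0\end{pmatrix}$ and $H(z)=\sqrt{1+|z|^2}+X(z)$. Then
$$H(z)^{-1}=H(-z),\qquad R(-\alpha)X(z)R(\alpha)=X(ze^{-2i\alpha}).$$
One step is $g=R(\alpha)H(z)$, where
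$$\mu=\arg(\cos\lambda+i\sec\phi\sin\lambda),\qquad \alpha=kd\cos\phi-\mu,\qquad z=e^{i\mu}\tan\phi\sin\lambda .$$
We note that $|\partial\mu/\partial\sec\phi|\le|\sin\lambda|$ and $\mu=\lambda+\frac12\phi^2\sin\lambda\cos\lambda+O(\phi^4)$.

The reflection variable $z$ need not have zero mean, so we remove its mean by a conjugation. Define
$$\chi_\phi=f(-2k\cos\phi),\quad h_\phi=\langle e^{2i\mu}\rangle,\quad w=\frac{\langle z\rangle}{1-\chi_\phi h_\phi},\quad Q=\frac{\chi_\phi\langle z\rangle^2}{1-\chi_\phi h_\phi}.$$
Away from grazing incidence, $|1-\chi_\phi h_\phi|\ge1-|\chi_\phi|\ge c$. Set $(z_1,z_2,z_3)=(we^{-2i\alpha},z,-w)$. Then $H(w)gH(-w)=R(\alpha)H(z_1)H(z_2)H(z_3)$. Multiplying out gives
$$H(w)\,g\,H(-w)=R(\alpha+\eta)\Big[1+X(\zeta)+\tfrac12|\zeta|^2+O(|z|^3+|w|^3)\Big],\tag{6}$$
where $\zeta=z_1+z_2+z_3$ and $\eta=\mathrm{Im}\sum_{i<j}z_i\bar z_j$.

The choice of $w$ makes $\langle\zeta\rangle=0$. Also $\langle z_1\bar z_2\rangle=Q$ and $\langle(z_1+z_2)\bar z_3\rangle=-|w|^2$. Therefore
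$$V(\phi):=\langle|\zeta|^2\rangle=\varepsilon^2\tan^2\phi+2\,\mathrm{Re}\,Q,\qquad\langle\eta\rangle=\mathrm{Im}\,Q .\tag{7}$$

We can now define the two parameters of the theory. With $\chi=\langle e^{-2ikd}\rangle$ and $h=\langle e^{2i\lambda}\rangle$, let
$$\boxed{\;J=\frac{(1-h)(1-\chi)}{1-h\chi},\qquad\gamma=\tfrac12\,\mathrm{Re}\,J,\qquad\beta=\frac{2\kappa-\mathrm{Im}\,J}{\mathrm{Re}\,J}\;}\tag{8}$$
We have $\gamma>0$, because $2/J=\frac{1+h}{1-h}+\frac{1+\chi}{1-\chi}$ has positive real part.

As $\phi\to0$, $\langle z\rangle/\phi\to(h-1)/2i$, and so $Q/\phi^2\to(J-1+h)/4$. Using $\varepsilon^2=\frac12(1-\mathrm{Re}\,h)$ and $\langle\sin\lambda\cos\lambda\rangle=\frac12\mathrm{Im}\,h$, we find
$$V(\phi)=\phi^2\big[\gamma+\varepsilon^2o(1)\big],\qquad\langle\alpha+\eta\rangle=\langle kd-\lambda\rangle-\tfrac12\beta\gamma\phi^2+o(\phi^2).\tag{9}$$
The first $o(1)$ is uniform in the strength law. Indeed $|\langle e^{i\mu}\sin\lambda\rangle|\le\varepsilon$, and this average differs from its value at $\phi=0$ by $O(\varepsilon\phi^2)$.

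### D. Calculation of the limiting transmission coefficients

Let $W$ be a standard complex Brownian motion, with $\langle|W_t|^2\rangle=t$. For all $u\ge0$, and with the same $W$, solve the Itô equation
$$d\mathcal M_t=\big[X(dZ_t)+\tfrac12u^2dt\big]\mathcal M_t,\qquad dZ_t=u\,e^{i\beta u^2t}\,dW_t,\qquad\mathcal M_0=1 .\tag{10}$$
Its Stratonovich form is $d\mathcal M=X(\circ\,dZ)\mathcal M$, so $\mathcal M_t\in SU(1,1)$. Let $\mathcal T_\beta(u)$ be the transmission of $\mathcal M_1$, taken continuous in $u$. For a single $u$, its law does not depend on $\beta$.

**Lemma 2.** *In either ensemble, let $N\to\infty$. Take finitely many angles $\phi_a=\phi_a(N)$ bounded away from $\pi/2$, with $N\varepsilon^2\tan^2\phi_a$ bounded and $NV(\phi_a)\to u_a^2$.*

*(a) Each $T_N(\phi_a)$ converges in law to $\mathcal T_0(u_a)$.*

*(b) If the strength law is fixed and $\phi_a=u_a/\sqrt{\gamma N}$, the $T_N(\phi_a)$ converge jointly to the $\mathcal T_\beta(u_a)$.*

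*(c) If $\varepsilon\to0$ and $N|\cos\phi_1-\cos\phi_2|\to\infty$, then $T_N(\phi_1)$ and $T_N(\phi_2)$ are asymptotically independent.*

*Proof.* We begin with the renewal array. By (1), the quantities $z,w,\zeta$ are uniformly $O(N^{-1/2})$, and $\eta=O(1/N)$. At angle $\phi_a$ put
$$\theta_{a,j}=\sum_{i\le j}(\alpha_{a,i}+\eta_{a,i}),\qquad\Delta Z_{a,j}=\zeta_{a,j}\,e^{-2i\theta_{a,j-1}},\qquad Z_a^N(t)=\sum_{j\le Nt}\Delta Z_{a,j}.$$
Each $Z_a^N$ is a martingale. By (6), with later factors on the left,
$$H(w)M_NH(-w)=R(\theta_{a,N})\prod_{j=N}^1\Big[1+X(\Delta Z_{a,j})+\tfrac12|\zeta_{a,j}|^2+O(N^{-3/2})\Big].\tag{11}$$

We use two standard theorems.

* Suppose a vector martingale has a largest jump tending to zero in $L^2$, and predictable covariances converging in probability to a continuous deterministic function. Then it converges to the Gaussian martingale with those covariances [14, Thm. 7.1.4].
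* Suppose $Y^N\to Y$ in law, where $Y^N$ is an $L^2$-bounded martingale plus a process of uniformly bounded variation. Then the solution of $d\mathcal M=dY^N\mathcal M_-$ converges in law to that of $d\mathcal M=dY\mathcal M$ [15, Thm. 5.4].

The law of large numbers gives $\sum_{j\le Nt}|\zeta_{a,j}|^2\to u_a^2t$. The factors $R$ and $H(\pm w)$ in (11) do not affect the limiting transmission. It remains to find the limits of the predictable covariances
$$\langle\zeta_a\zeta_b\rangle\sum_{j\le Nt}e^{-2i(\theta_{a,j-1}+\theta_{b,j-1})},\qquad\langle\zeta_a\bar\zeta_b\rangle\sum_{j\le Nt}e^{-2i(\theta_{a,j-1}-\theta_{b,j-1})}.\tag{12}$$
Both prefactors are $O(1/N)$. For a random walk $\Theta_j$ started at zero, summing a geometric series gives
$$\Big\langle\Big|\frac1N\sum_{j<n}e^{i\Theta_j}\Big|^2\Big\rangle\le\frac{4}{N\,|1-\langle e^{i\Theta_1}\rangle|},\qquad n\le N.\tag{13}$$

In the first sum of (12),
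$$|\langle e^{i\Theta_1}\rangle|\le|f(2k\cos\phi_a+2k\cos\phi_b)|+O(1/N),$$
which is bounded away from 1. That covariance therefore vanishes in the limit. For $a=b$ the second covariance tends to $u_a^2t$. This proves (a).

In case (b), $\zeta/\phi$ converges boundedly as $\phi\to0$, so $N\langle\zeta_a\bar\zeta_b\rangle\to u_au_b$. The increments of $\theta_a-\theta_b$ are i.i.d. and are $O(1/N)$ in $L^2$. By (9) and Kolmogorov's maximal inequality,
$$\theta_{a,\lfloor Nt\rfloor}-\theta_{b,\lfloor Nt\rfloor}\to-\tfrac12\beta(u_a^2-u_b^2)\,t$$
in probability, uniformly for $t\le1$. The second covariance thus tends to $u_au_b\int_0^te^{i\beta(u_a^2-u_b^2)s}ds$. This is the covariance of the noises in (10).

In case (c), put $\Delta=\cos\phi_1-\cos\phi_2$. For the second sum in (12),
$$\langle e^{i\Theta_1}\rangle=f(-2k\Delta)+O(\varepsilon|\Delta|)+O(1/N).$$
Since $f'(0)\ne0$ and $|f|<1$ away from zero, $|1-f(-2k\Delta)|\ge c|\Delta|$. By (13) the cross covariance vanishes, so the two limiting noises are independent.

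For the pinned array, fix $t<1$ and $n=\lfloor Nt\rfloor$. Relative to the Poisson array, the first $n$ spacings have density
$$\frac{\varpi_{N-1-n}\big(L-\sum_{j\le n}d_j\big)}{\varpi_{N-1}(L)}=\frac{e^{-x^2/2(1-t)}}{\sqrt{1-t}}+o(1),\qquad x=\sum_{j\le n}\frac{d_j-l}{l\sqrt N}.$$
The error is uniform, by the local central limit theorem. Adjoin the martingale $x$ to the $Z_a^N$. Its covariance with $Z_a^N$ is $O(1/N)\sum_je^{-2i\theta_{a,j-1}}$, which vanishes by (13). Hence $x$ is asymptotically independent of the $Z_a^N$, and pinning does not change the limit for the first $n$ barriers.

By exchangeability, the same argument applies to the last $N-n$ barriers. Their value of $\operatorname{arcosh}|A|$ therefore tends to zero in probability when $N\to\infty$ and then $t\to1$. This quantity is subadditive under products and invariant under inversion, so the last block can be neglected. ∎

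To compute with (10), let $\psi_m(t)=(e_m,\pi_\nu(\mathcal M_t)e_0)$. The generator $X(z)$ acts by
$$e_m\mapsto z(q-m)e_{m+1}+\bar z(q+m)e_{m-1}.$$
Itô's formula then gives
$$d\psi_m=(q-m+1)\psi_{m-1}\,dZ+(q+m+1)\psi_{m+1}\,d\bar Z-u^2(\Lambda+m^2)\psi_m\,dt .\tag{14}$$
Hence $\langle\psi_0(t)\rangle=e^{-\Lambda u^2t}$. By (3),
$$\langle\mathcal T_\beta(u)\rangle=\tau(u^2),\qquad\tau(s)=\int_0^\infty\varrho(\nu)e^{-\Lambda s}d\nu\le e^{-s/4}.\tag{15}$$
This is the known single-channel DMPK mean.

## III. Results and Discussions

### A. Conductance through N barriers off resonance

**Theorem 1.** *Fix any strength law with $\varepsilon>0$, and define $\gamma,\beta$ by (8). In both ensembles,*
$$\sqrt{\gamma N}\,G_N\longrightarrow\Gamma_\beta:=\int_0^\infty\mathcal T_\beta(u)\,du$$
*in law, and all positive integer moments converge. For every $\beta$,*
$$\langle\Gamma_\beta\rangle=C_*=\pi^{3/2}\int_0^\infty\frac{\nu\tanh\pi\nu}{\cosh(\pi\nu)\sqrt{\nu^2+1/4}}\,d\nu\approx1.08 .$$

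*Proof.* Substitute $\phi=u/\sqrt{\gamma N}$ and cut the integral at $u=U$. The $n$-th moment of the truncated integral is an $n$-fold integral of averages of products of transmissions. It converges by Lemma 2(b) and bounded convergence. The truncated variables are bounded by $U$, so they also converge in law.

By (5), the remainder vanishes in every $L^n$ when $N\to\infty$ and then $U\to\infty$. By (15) and Minkowski's inequality, so does the remainder of $\Gamma_\beta$. Finally, integrating (15) over $u$ gives $C_*=\frac{\sqrt\pi}2\int\varrho\,\Lambda^{-1/2}d\nu$. ∎

As a check, $\sqrt2\,C_*/\pi\approx0.49$ is the coefficient in Eq. (14) of [4].

The same proof gives joint convergence of the conductance and the shot noise. Thus the Fano factor of an individual sample,
$$F_N=G_N^{-1}\int_0^{\pi/2}T_N(1-T_N)\cos\phi\,d\phi ,$$
converges in law to $F_\beta=1-\Gamma_\beta^{-1}\int_0^\infty\mathcal T_\beta^2\,du$.

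### B. Fluctuations from sample to sample

**Theorem 2.** *There is an absolute constant $C$ such that, for all real $\beta$,*
$$\frac{\cos^2\!\big(\frac34\arctan\beta\big)}{4+16\sqrt{1+\beta^2}}\;\le\;\frac{\operatorname{Var}\Gamma_\beta}{\langle\Gamma_\beta\rangle^2}\;\le\;\frac{C}{\sqrt{1+\beta^2}} .\tag{16}$$
*Moreover, $F_\beta$ is not almost surely constant.*

*Proof.* Let $\omega=1-i\beta$. Variation of constants in (14) gives
$$\psi_0(1)=e^{-\Lambda u^2}+(q+1)\int_0^1e^{-\Lambda u^2(1-t)}\big(\psi_{-1}\,dZ_t+\psi_1\,d\bar Z_t\big),$$
$$\psi_{-1}(t)=\int_0^te^{-(\Lambda+1)u^2(t-s)}\big(q\psi_0\,d\bar Z_s+(q+2)\psi_{-2}\,dZ_s\big).$$
Insert the second equation in the first and integrate against $\varrho(\nu)\,d\nu\,du$. Since $\Gamma_\beta$ is real, its $d\bar W_t$ part is the conjugate of its $dW_t$ part. Hence
$$\Gamma_\beta-C_*=2\,\mathrm{Re}\int_0^1\Big(\int_0^t\big[I(s,t-s)\,d\bar W_s+\tilde I(s,t-s)\,dW_s\big]\Big)dW_t .$$
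Here $I(s,x)=\int_0^\infty u^2e^{-\omega u^2x}p_u(s)\,du$, and $\tilde I$ is defined in the same way from $\tilde p_u$, where
$$p_u(s)=-\int\varrho\,\Lambda\,e^{-\Lambda u^2(1-s)}\psi_0(s)\,d\nu,$$
$$\tilde p_u(s)=e^{2i\beta u^2s}\int\varrho\,(q+1)(q+2)\,e^{-\Lambda u^2(1-s)}\psi_{-2}(s)\,d\nu .$$

By (2), both $p_u(s)$ and $\tilde p_u(s)$ have modulus at most $Ce^{-u^2(1-s)/4}\,\Xi(\mathcal M_s)$. Also $\langle\Xi(\mathcal M_s)^2\rangle\le\langle\Xi(\mathcal M_s)\rangle=e^{-u^2s/4}$. Therefore
$$\langle|p_u|^2+|\tilde p_u|^2\rangle\le Ce^{-u^2/4}.\tag{17}$$
This bound and the exponential decay of $\varrho$ justify the exchanges of integrals. The Itô isometry now gives the identity
$$\operatorname{Var}\Gamma_\beta=2\int_0^1ds\int_0^{1-s}dx\,\big\langle|I(s,x)|^2+|\tilde I(s,x)|^2\big\rangle .\tag{18}$$

*Upper bound.* For $\mathrm{Re}\,\omega>0$ and $\varphi\in L^2(0,\infty)$,
$$\int_0^\infty\Big|\int_0^\infty\varphi(v)e^{-\omega vx}dv\Big|^2dx\le\frac{2\pi}{|\omega|}\int_0^\infty|\varphi(v)|^2dv .$$
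This follows from Plancherel's theorem for the Mellin transform. The multiplier is $\omega^{-1/2-iy}\,\Gamma(\frac12+iy)$, whose squared modulus is $\pi e^{2y\arg\omega}/(|\omega|\cosh\pi y)\le2\pi/|\omega|$.

Apply this inequality with $v=u^2$ and $\varphi=\frac12\sqrt v\,p_{\sqrt v}(s)$, and likewise for $\tilde p$. Equations (17) and (18) give $\operatorname{Var}\Gamma_\beta\le C/|\omega|$.

*Lower bound.* In (18), drop $\tilde I$ and use $\langle|I|^2\rangle\ge|\langle I\rangle|^2$. Since $\langle p_u(s)\rangle=\tau'(u^2)$,
$$\operatorname{Var}\Gamma_\beta\ge2\int_0^1(1-x)|\mathcal K(x)|^2dx,\qquad\mathcal K(x)=\int_0^\infty u^2\tau'(u^2)e^{-\omega u^2x}du .\tag{19}$$
Performing the $u$ integral,
$$\mathcal K(x)=-\frac{\sqrt\pi}4\int\varrho\,\Lambda^{-1/2}\Big(1+\frac{\omega x}\Lambda\Big)^{-3/2}d\nu .$$
The phases of the last factor lie in an interval of length $\frac32|\arctan\beta|<\pi$. Its modulus is at least $(1+4|\omega|x)^{-3/2}$. Hence
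$$|\mathcal K(x)|\ge\tfrac12C_*\cos\big(\tfrac34\arctan\beta\big)(1+4|\omega|x)^{-3/2}.$$
The identity $\int_0^1(1-x)(1+ax)^{-3}dx=1/(2+2a)$ completes the proof of (16).

*Fano factor.* Suppose $F_\beta=1-b$ almost surely. Then $\int(\mathcal T_\beta^2-b\mathcal T_\beta)\,du$ has zero variance. The derivation of (19) applies to this variable, with $\varrho$ replaced by $\varrho(\Lambda-b)$ and $\tau$ replaced by
$$\hat\tau(s)=\int\varrho\,(\Lambda-b)e^{-\Lambda s}d\nu .$$
So the Laplace transform of $\sqrt s\,\hat\tau'(s)$ vanishes on the segment from $0$ to $\omega$. By analyticity and uniqueness of Laplace transforms, $\hat\tau'\equiv0$. Uniqueness applied again gives $\varrho\Lambda(\Lambda-b)\equiv0$, which is false. ∎

The mechanism can be read from (10). Across the transparent cone, of width of order $N^{-1/2}$, the accumulated Fabry–Perot phase changes only by an amount of order $\beta$. The cone therefore behaves like about $1+|\beta|$ independent groups of modes, however long or wide the sample is. In particular, the value $0.243$ of [4] describes a ratio of ensemble averages; individual long samples do not concentrate at it.

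### C. A single growing sample

**Theorem 3.** *Take one infinite renewal array with a fixed strength law, and let $G_N$ refer to its first $N$ barriers. Almost surely,*
$$\lim_{N\to\infty}\frac{\ln G_N}{\ln N}=-\frac12,\qquad\liminf_{N\to\infty}\sqrt N\,G_N<\limsup_{N\to\infty}\sqrt N\,G_N .$$

*Proof.* Theorem 1 bounds all positive moments of $\sqrt NG_N$. We next bound the negative moments.

For $\phi\le N^{-1/2}$, each factor in (11) is $1+X(\Delta Z_j)+O(1/N)$, where $\Delta Z_j=O(N^{-1/2})$ has conditional mean zero. Such a factor multiplies the expected $2n$-th power of the norm of a vector by at most $1+C_n/N$. Hence $\langle T_N(\phi)^{-n}\rangle\le C_n$ on this range of angles. Jensen's inequality for the integral over $[0,N^{-1/2}]$ gives $\langle(\sqrt NG_N)^{-n}\rangle\le C_n$.

Markov's inequality and the Borel–Cantelli lemma now show that, for every $a>0$, eventually $N^{-a}\le\sqrt NG_N\le N^a$. This proves the first claim.

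By (5) with $n=8$ and Borel–Cantelli, the angles $\phi>N^{-1/4}$ contribute $o(1)$ to $\sqrt NG_N$ almost surely. At smaller angles, deleting the first barrier changes $\operatorname{arcosh}|A|$ by $O(\phi)$. It therefore changes $T_N$ by a factor $1+O(N^{-1/4})$.

The upper and lower limits of $\sqrt NG_N$ are thus invariant under the shift of an i.i.d. sequence, so they are almost surely constant. If they were equal, $\Gamma_\beta$ would be deterministic, contradicting Theorem 2. ∎

### D. Passage through the resonance

For Poisson and pinned arrays, $\chi=(1+2i\kappa)^{-1}$. Then $J-2i\kappa=4\kappa^2/(1-h+2i\kappa)$, and (8) becomes
$$\gamma=\frac{\kappa^2\varepsilon^2}{\varepsilon^4+\big(\kappa-\langle\sin\lambda\cos\lambda\rangle\big)^2},\qquad\beta=\frac{\kappa-\langle\sin\lambda\cos\lambda\rangle}{\varepsilon^2}.\tag{20}$$
We have $|\langle\sin\lambda\cos\lambda\rangle|\le\varepsilon$. So at fixed $\kappa$ the ratio $\gamma/\varepsilon^2$ is bounded above and below by positive constants, and it tends to 1 as $\varepsilon\to0$. Define
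$$\Phi(y)=\int_0^{\pi/2}\tau(y\tan^2\phi)\cos\phi\,d\phi .$$

**Theorem 4.** *For Poisson and pinned arrays at fixed $\kappa$,*
$$\langle G_N\rangle=\Phi(\gamma N)\,[1+o(1)]\qquad(N\to\infty),$$
*uniformly over all strength laws satisfying (1). If $\varepsilon\to0$ as $N\to\infty$, at any rate, then $G_N/\Phi(\gamma N)\to1$ in $L^2$.*

*Proof.* Let the strength law depend arbitrarily on $N$. By passing to subsequences, it suffices to consider two cases.

*Case $\gamma N\to\infty$.* Put $\phi=u/\sqrt{\gamma N}$. The uniform estimate in (9) gives $NV(\phi)\to u^2$. Lemma 2(a) and (5) yield $\sqrt{\gamma N}\langle G_N\rangle\to C_*$. Dominated convergence gives $\sqrt y\,\Phi(y)\to C_*$ as $y\to\infty$, which proves the claim for the mean.

If also $\varepsilon\to0$, then for $u_1\ne u_2$,
$$N|\cos\phi_1-\cos\phi_2|\sim\frac{|u_1^2-u_2^2|}{2\gamma}\to\infty .$$
Lemma 2(c), bounded convergence and (5) then give $\gamma N\operatorname{Var}G_N\to0$.

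*Case $\gamma N\to y<\infty$.* Here $\varepsilon\to0$ and $N\varepsilon^2\to y$. At fixed $\phi<\pi/2$,
$$h_\phi=1+O(\varepsilon),\qquad\langle z\rangle=\tan\phi\,\langle\sin\lambda\rangle+O(\varepsilon^2).$$
The number $\chi_\phi/(1-\chi_\phi)=1/(2i\kappa\cos\phi)$ is purely imaginary. Thus $\mathrm{Re}\,Q=O(\varepsilon^3)$, and (7) gives $NV(\phi)\to y\tan^2\phi$. Parts (a) and (c) of Lemma 2, with bounded convergence, give $\langle G_N\rangle\to\Phi(y)>0$ and $\operatorname{Var}G_N\to0$. ∎

Since $\tau(s)=1-s+O(s^2)$, splitting the integral for $\Phi$ at $\tan\phi=y^{-1/2}$ gives
$$\Phi(y)=1-\tfrac12\,y\ln(1/y)+O(y)\qquad(y\to0).$$
This describes the slow decay near resonance reported in [2]. It crosses over to $C_*/\sqrt y$ when $N$ is of order $\varepsilon^{-2}$. Small fluctuations of the strength about $n\pi$ lower the resonance peak to $\Phi(N\varepsilon^2)$, which quantifies the suppression also observed there.

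### E. Barriers with equal strength

For the principal model of [2], with a common strength $\lambda\notin\pi\mathbb Z$ and $\kappa=k_Fl$, Theorem 1 and (20) give
$$\frac{\langle G\rangle}{G_0}\sim C_*\sqrt{1+\Big(\cot\lambda-\frac1{k_Fl}\Big)^2}\;\sqrt{\frac lL},\qquad\beta=\frac{k_Fl}{\sin^2\lambda}-\cot\lambda .$$
The prefactor is smallest when $\tan\lambda=k_Fl$. By Theorem 4, each resonance has width of order $N^{-1/2}$ and line shape $\Phi\big(N(\lambda-n\pi)^2\big)$.

The fluctuations are substantial. At $k_Fl=1$ and $\lambda=\pi/2$ we have $\beta=1$, and (16) shows that the limiting relative standard deviation of $G$ is at least 16%.

One-parameter scaling fails already within this family. Hold $\cot\lambda-1/\kappa$ fixed and increase $\kappa$. Then $\gamma$ is unchanged, and so are the asymptotic mean and every limiting single-mode distribution. But $\beta\to\infty$, so by (16) the limiting relative variance goes from a positive value toward zero.

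## IV. Conclusion

The numerical law $G\simeq c/L^\alpha$ of [2] becomes the limit theorem $\sqrt{\gamma N}\,G_N\to\Gamma_\beta$, valid at every non-resonant barrier strength. The exponent is exactly $1/2$, and the prefactor is a nondegenerate random variable. Its mean agrees with the single-mode theory of [4]. Its fluctuations depend on an additional parameter $\beta$, which describes the coherence between different angles. Near a resonance $\beta$ diverges, and the conductance follows the deterministic curve $\Phi$.

These results assume $k>0$, barriers that are uniform in the transverse direction, and that the infinite-width limit is taken first. We have characterized $\Gamma_\beta$ through (10), but have not found a closed form for its density or a rate of convergence.
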